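\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newenvironment{definition}
{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{example}
{\smallskip\noindent{\bf Example\/}.}{\smallskip\par}
\newenvironment{remark}
{\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}
\newenvironment{proof}
{\noindent{\it Proof\/}.}{{\hfill $\Box$}\smallskip\par}
\newenvironment{Proof}
{\noindent{\it Proof\/}}{{\hfill $\Box$}\smallskip\par}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
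\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Eu}{{\rm Eu}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\Char}{{\rm Char}\,}

\title{Vanishing of the Euler obstruction of an integrable 1-form transversal to the boundary
of a domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a holomorphic 1-form on a singular variety in $\CC^N$ which has local first integrals
and is transversal to the boundary of a compact domain. It is shown that its local Euler
obstructions vanish at all points of the domain and on all strata of positive dimension. The
topology and the shape of the domain are arbitrary. It follows that, in dimension at least three,
a hypersurface transversal to an integrable 1-form can enclose neither a zero of the form nor an
isolated complete intersection singularity. For a vector field transversal to a strongly
pseudoconvex boundary with trivial first cohomology, the variety has at most one singular point
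inside, and this singularity is weighted homogeneous.
\end{abstract}

\section*{Introduction}

Ebeling and Gusein-Zade \cite{EG} studied two invariants of an isolated singular point of a 1-form
on a singular variety: the radial index and the local Euler obstruction (for functions the latter
goes back to \cite{BMPS}). They proved a Poincar\'e--Hopf theorem for the first invariant and
expressed it through the second one.

For a holomorphic 1-form $\omega$ on a variety $X\subset\CC^N$ of dimension $n$ and a compact
domain $D$, the natural boundary condition is that the kernel of $\omega$ be transversal to
$\partial D$. The indices of $\omega$ then add up to $(-1)^n\chi(X\cap D)$; for $X=\CC^n$ see
\cite{IS1}. This restricts only the sum of the indices, and it makes no difference whether
$\omega$ is integrable ($\omega\wedge d\omega=0$) or not. The question considered here is which
singular points can be enclosed by a transversal hypersurface.

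\begin{example}
The kernel of the 1-form $\sum_{i=1}^m(z_{2i-1}dz_{2i}-z_{2i}dz_{2i-1})$ on $\CC^{2m}$ contains
the radial vector field. So this form is transversal to the spheres around its zero. For $m\ge2$
it is not integrable, and for $m=1$ it has no holomorphic first integral at the origin.

On the quadric $\{ad-bc=1\}\subset\CC^4$ the integrable 1-form $a\,dc-c\,da$ is transversal to all
spheres of radius greater than $\sqrt2$ centred at the origin. (The group $SU(2)$ permutes the
leaves transitively, and on the leaf $c=0$ the squared norm is $|a|^2+|a|^{-2}+|b|^2$.) This form
has no zeroes.
\end{example}

We show that this is the general picture. If $\omega$ has local first integrals and is transversal
to $\partial D$, then each of its Euler obstructions in $D$ is equal to zero
(Theorem~\ref{main}). The singularities of $X$ are arbitrary, and nothing is assumed about the
topology or the convexity of $D$. By the formula of \cite{EG}, the radial index of $\omega$ at
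every point is then the same as that of a generic linear form. We give an example in which it is
not zero. On manifolds of dimension $n\ge3$ and on complete intersections which are smooth in
codimension two, the first integrals are provided by theorems of Malgrange \cite{Ma} and of
Cerveau and Lins Neto \cite{CL}. If $X$ has only isolated complete intersection singularities, the
conclusion is that neither $X$ nor $\omega$ has singular points in $D$ (Theorem~\ref{icis}). For
other varieties the existence of first integrals remains a hypothesis.

The question has mostly been studied for the round ball in $\CC^n$. Ito and Sc\'ardua asked
whether, for $n\ge3$, a holomorphic foliation of codimension one can be transversal to the unit
sphere: see \cite[Question~1]{IS3} and \cite[Question~11.2.8]{Sc}. They excluded this for odd $n$,
for homogeneous forms, for foliations with a separatrix transversal to all smaller spheres, and
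for foliations of Morse type \cite{IS1, IS2, IS3}. A negative answer, for an arbitrarily embedded
sphere, is a special case of Corollary~\ref{hyp} below.

The proof compares two facts about integrals of holomorphic forms over cycles in the leaves. Near
a point with a non-zero Euler obstruction these integrals give infinitely many linearly
independent functionals. On a manifold this is a familiar feature of Brieskorn's theory
\cite{Bri}. On the other hand, transversality forces them to span a space of finite dimension. We
deduce this from the finiteness theorem for elliptic pairs of Schapira and Schneiders \cite{SS}.
Finiteness theorems of a similar kind for transversely holomorphic foliations on closed manifolds
are classical, see \cite{GM}.

In the last section we turn to vector fields. Douady and Ito proved that a holomorphic vector
field transversal to a round sphere has exactly one zero inside and that this zero is in the
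Poincar\'e domain \cite{I}; see \cite{Bru} for convex domains and \cite{BS} for certain domains in
$\CC^2$. With the help of the index theorem of Boutet de Monvel \cite{BdM} we obtain a version for
strongly pseudoconvex domains in singular varieties (Theorem~\ref{field}).

\section{1-forms transversal to the boundary of a domain}

Let $U\subset\CC^N$ be open and let $X\subset U$ be a closed analytic subvariety of pure dimension
$n\ge1$. We fix a complex analytic Whitney stratification $X=\bigcup V_i$ with connected strata.
The union $\Lambda\subset T^*U$ of the conormal bundles of the strata is a closed analytic subset.

By a 1-form $\omega$ on $X$ we mean one which is locally the restriction of a holomorphic 1-form
on $U$. Unless the contrary is stated, $\omega$ may have values in a line bundle, i.e.\ the local
forms need only agree up to invertible holomorphic factors. A point $x\in X$ is {\em singular} for
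$\omega$ if $\omega(x)\in\Lambda$. Because of Whitney's condition (a), two forms which coincide on
the regular part $X_{\rm reg}$ coincide on every stratum.

\begin{definition}
The 1-form $\omega$ {\em has local first integrals} if near each point of $X$ there exist
holomorphic functions $f$ and $g$, with $g$ invertible, such that $\omega=g\,df$ on $X_{\rm reg}$.
\end{definition}

Let $D=\{\rho\le0\}\subset U$ be a compact domain with smooth boundary, $d\rho\ne0$ on
$\partial D$. We write $\partial\rho$ for the $(1,0)$-part of $d\rho$.

\begin{definition}
The 1-form $\omega$ is {\em transversal} to $\partial D$ if, for every stratum $V_i$ and every
point $b\in V_i\cap\partial D$, the restrictions of $\omega$ and $\partial\rho$ to $T_bV_i$ are
linearly independent over $\CC$.
\end{definition}

In other words, the kernel of $\omega$ in $T_bV_i$ is a complex hyperplane which is not tangent to
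$\partial D$. Since $\Lambda$ is closed, this property is preserved by $C^1$-small changes of
$\rho$. Therefore we can and shall suppose that $\partial D$ is real analytic. The singular points
of a transversal form in $D$ make up a compact analytic set, so there are finitely many of them.

\begin{remark}
Compact domains in Stein manifolds are included. One embeds the manifold into $\CC^N$, extends the
defining function of the domain, and adds to it a large multiple of the squared distance to the
manifold.
\end{remark}

We recall two facts about the Euler obstruction $\Eu$ and the complex radial index $\ind$. Let $f$
have an isolated critical point at $x$ in the stratified sense and let $\ell$ be a generic linear
function. First, if $V$ is a stratum of positive dimension, then for small $s\ne0$ the critical
points of $f+s\ell$ on $V$ near $x$ are non-degenerate, and their number is
$\Eu_{\overline V,x}\,df$ (see \cite{STV}; we use the sign convention of \cite{EG}). Second, by
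\cite[Theorem~4]{EG},
\begin{equation}\label{EGformula}
\ind_{X,x}\,\omega=(-1)^{n-1}\,\overline\chi(M_{\ell,x})
+\sum_{\dim V_i>0,\ x\in\overline{V_i}} n_i\cdot\Eu_{\overline{V_i},x}\,\omega .
\end{equation}
Here $M_{\ell,x}$ is the Milnor fibre of $\ell$ on $(X,x)$, $\overline\chi=\chi-1$, and the
integers $n_i$ depend only on $X$. Neither invariant changes if $\omega$ is multiplied by an
invertible function.

\begin{theorem}\label{main}
Suppose that the 1-form $\omega$ has local first integrals and is transversal to $\partial D$.
Then
$$\Eu_{\overline V,x}\,\omega=0$$
for every stratum $V$ of positive dimension and every point $x\in\overline V\cap D$.
\end{theorem}

The proof is given in Section~\ref{sect3}.

\begin{corollary}\label{index}
In this situation one has $\ind_{X,x}\,\omega=(-1)^{n-1}\overline\chi(M_{\ell,x})$ for all
$x\in X\cap D$. If $\omega$ has values in the trivial line bundle, then
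$$\chi(X\cap D)=-\sum_x\overline\chi(M_{\ell,x}),$$
where $x$ runs over the zero-dimensional strata in $D$.
\end{corollary}

\begin{proof}
The first statement follows from (\ref{EGformula}). For $0\le s\le1$ the real 1-form
$(1-s)\,{\rm Re}\,\omega+s\,d\rho$ has no singular points on $X\cap\partial D$: for $s>0$ it does
not vanish on the kernel of $\omega$. Hence the Poincar\'e--Hopf theorem, in the version with a
boundary \cite[\S9.5]{KS}, gives $\sum_x\ind_{X,x}\,\omega=(-1)^n\chi(X\cap D)$. At a point of a
stratum of positive dimension the space $M_{\ell,x}$ is contractible.
\end{proof}

\section{The periods along the leaves}\label{sect2}

In this section $\omega$ has local first integrals and is transversal to $\partial D$. Let $V$ be
a stratum of dimension $k>0$ whose closure $Z=\overline V$ meets $D$. Since $\CC^N$ has no compact
subvarieties of positive dimension, $Z$ meets $\partial D$. By transversality this implies
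$k\ge2$. Let $Y$ be the union of $Z\setminus V$ and the set of singular points of $\omega$ on $Z$.
On the manifold $W=Z\setminus Y$ the form $\omega$ defines a non-singular foliation $\cF$ with
leaves of dimension $k-1$. A compact $(k-1)$-cycle $\gamma$ in a leaf defines a linear functional
$$P_\gamma:\ \alpha\longmapsto\int_\gamma\alpha$$
on the space of polynomial $(k-1)$-forms on $\CC^N$.

\begin{proposition}\label{finite}
The functionals $P_\gamma$ of all such cycles contained in the interior of $D$ span a space of
finite dimension.
\end{proposition}

Let $\cO$ and $\cD$ be the sheaves of holomorphic functions and of holomorphic differential
operators on $U$. We shall use the finiteness theorem for elliptic pairs \cite{SS} in the special
case where the constructible sheaf is the constant sheaf on $D$.

\begin{proposition}[Schapira--Schneiders]\label{pairs}
Let $\cM$ be a coherent right $\cD$-module which is generated by a coherent $\cO$-submodule.
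Suppose that, for all $b\in\partial D$, the covector $\partial\rho(b)$ does not belong to the
characteristic variety $\Char\cM$. Then the hypercohomology groups
$H^j(D,\cM\otimes^L_\cD\cO)$ are finite-dimensional.
\end{proposition}

We now construct the module to which this will be applied. Let $\cA^p$ be the quotient of
$\Omega^p_U$ by the subsheaf of forms which vanish on all leaves of $\cF$. Locally $\cA^p$ is the
image of the map $\omega\wedge\cdot:\Omega^p_U\to\Omega_Z^{p+1}/{\rm torsion}$, so it is coherent.
The exterior derivative makes $\cA^\bullet$ a complex in the degrees $0,\dots,k-1$. Its restriction
to $W$ is the holomorphic de Rham complex $\Omega^\bullet_\cF$ along the leaves. Consider the
complex of right $\cD$-modules $\cA^\bullet\otimes_\cO\cD$ with the differential
$$\beta\otimes P\longmapsto d\beta\otimes P+\sum_{i=1}^N(dz_i\wedge\beta)\otimes\partial_iP .$$
Let $\cM_0$ be the cokernel of $\cA^{k-2}\otimes\cD\to\cA^{k-1}\otimes\cD$, and let $\cM$ be the
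quotient of $\cM_0$ by the submodule of sections with support in $Y$. This submodule is an
increasing union of coherent $\cO$-modules and hence is coherent over $\cD$. So $\cM$ is coherent.
It is generated by the image of $\cA^{k-1}$.

Near a point of $W$ choose coordinates such that $Z=\{z_{k+1}=\ldots=z_N=0\}$ and $z_1$ is a first
integral. Then $\cA^\bullet\otimes\cD$ is the Koszul complex of the regular sequence
$\partial_2,\dots,\partial_k$ acting from the left on $\cD/(z_{k+1},\dots,z_N)\cD$. It is
therefore a resolution of
\begin{equation}\label{local}
\cM=\cD/(\partial_2,\dots,\partial_k,z_{k+1},\dots,z_N)\cD .
\end{equation}
Since $\cD$ is flat over $\cO$, we get a canonical isomorphism
\begin{equation}\label{derham}
(\cM\otimes^L_\cD\cO)|_W\cong\Omega_\cF^\bullet[k-1].
\end{equation}

\begin{proposition}\label{char}
Over a neighbourhood of a point $b\in Z$ which is not singular for $\omega$ one has
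$$\Char\cM\subset\{(z,\xi+\tau\omega(z))\,|\,(z,\xi)\in\Lambda,\ \tau\in\CC\}.$$
\end{proposition}

\begin{proof}
Near $b$ one has $Y=Z\setminus V$, and we may take $\omega=df$, where $df(z)\notin\Lambda$ for
all $z$. Let $\pi:\widetilde Z\to Z$ be a resolution which is an isomorphism over $V$ and such
that $E=\pi^{-1}(Y)$ is a divisor. Let $\cN$ be the zeroth cohomology of the direct image in $U$
of the right module $\Omega^k_{\widetilde Z}(*E)$. The following properties of $\cN$ are standard.
It is holonomic. It has no non-zero sections with support in $Y$. Outside $Y$ it is the direct
image of $\Omega^k_V$. Every holomorphic $k$-form on $U$ defines a section of it. Its de Rham
complex is the zeroth perverse cohomology of the direct image of $\CC_V[k]$. This complex is
constructible with respect to our stratification, and therefore $\Char\cN\subset\Lambda$ (see
\cite[Chapters~VIII, X, XI]{KS}).

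Let $\tau$ be a new variable. We make $\cN[\tau]$ a right $\cD[\tau]$-module by letting
$\partial_i$ act as $\partial_i-\tau\,\partial f/\partial z_i$. Consider the $\cD$-linear map
$$\cA^{k-1}\otimes\cD\to\cN[\tau],\qquad\alpha\otimes1\mapsto df\wedge\alpha .$$
For any $(k-1)$-form $\eta$ the relation $d\eta+\sum_i(dz_i\wedge\eta)\partial_i=0$ holds in
$\cN$, because it holds outside $Y$. Applying it to $\eta=df\wedge\beta$ and using
$df\wedge df=0$, we see that our map vanishes on the image of $\cA^{k-2}\otimes\cD$. It also
vanishes on sections with support in $Y$. So it induces a map $\cM\to\cN[\tau]$.

This map is an isomorphism outside $Y$. Indeed, take coordinates as in (\ref{local}) with $z_1=f$.
There $\cN=\cD/(\partial_1,\dots,\partial_k,z_{k+1},\dots,z_N)\cD$ and
$\cM=\bigoplus_{j\ge0}\cN\partial_1^j$, where sections of $\cN$ are represented by operators not
containing $\partial_1$. The element $u\,\partial_1^j$ is mapped to $(-\tau)^ju$ plus terms of
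lower degree in $\tau$. Since $\cM$ has no sections with support in $Y$, it follows that $\cM$ is
a submodule of $\cN[\tau]$ near $b$.

Take a good filtration of $\cN$ and give $\tau$ the degree one. Then ${\rm gr}\,\cN[\tau]$ is a
coherent graded $\cO[\xi,\tau]$-module with support in
$$\{(z,\xi,\tau)\,|\,(z,\xi-\tau\,df(z))\in\Lambda\}.$$
Since $df(z)\notin\Lambda$, on this set $\xi=0$ implies $\tau=0$. Hence $\tau$ is nilpotent on the
quotient of ${\rm gr}\,\cN[\tau]$ by $\xi_1,\dots,\xi_N$. By the graded Nakayama lemma,
${\rm gr}\,\cN[\tau]$ is finitely generated already over $\cO[\xi]$. Thus $\cN[\tau]$ is a coherent
$\cD$-module whose characteristic variety lies in the projection of the above set to $T^*U$. The
same bound holds for its submodule $\cM$.
\end{proof}

\begin{Proof} {\it of Proposition~\ref{finite}.}
Let $b\in Z\cap\partial D$ belong to the stratum $V_i$. The fibre of $\Lambda$ over $b$ is the
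conormal space of $V_i$. So Proposition~\ref{char} and transversality show that
$\partial\rho(b)\notin\Char\cM$. By Proposition~\ref{pairs} the space
$H=H^0(D,\cM\otimes^L_\cD\cO)$ has finite dimension.

A polynomial $(k-1)$-form $\alpha$ defines a global section of $\cM$, i.e.\ a map $\cD\to\cM$. This
gives a morphism $\cO\to\cM\otimes^L_\cD\cO$. Let $[\alpha]\in H$ be the image of the function
$1$; it depends linearly on $\alpha$. Put $W'=W\cap{\rm int}\,D$. By (\ref{derham}), the
restriction of $[\alpha]$ to $W'$ is the class of $\alpha$ in $H^{k-1}(W',\Omega^\bullet_\cF)$. Its
pull-back to a leaf $L$ of $\cF|_{W'}$ is the de Rham class of $\alpha|_L$ in $H^{k-1}(L;\CC)$.
Therefore all the functionals $P_\gamma$ vanish on the kernel of the map $\alpha\mapsto[\alpha]$,
and this kernel has finite codimension.
\end{Proof}

\section{The Milnor fibre of a first integral and the Euler obstruction}\label{sect3}

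Let $V$ be a stratum of dimension $k\ge2$, let $Z=\overline V$, and let $f$ be a holomorphic
function near $x\in Z$ with $f(x)=0$ and without stratified critical points on $Z\setminus\{x\}$.
Let $B$ be a sufficiently small open ball around $x$. For small $t\ne0$ we have the Milnor fibre
$M_t=Z\cap B\cap f^{-1}(t)$ and the natural map
$$\iota:H_{k-1}(M_t\cap V;\CC)\to H_{k-1}(M_t;\CC).$$

We shall use the following consequence of the results of Bloom and Herrera \cite{BH}.

\begin{proposition}\label{BH}
Let $M$ be a closed analytic subset of $B$ of dimension $k-1$. A compact $(k-1)$-cycle $\gamma$ in
the regular part of $M$ is non-zero in $H_{k-1}(M;\CC)$ if and only if $\int_\gamma\alpha\ne0$ for
some holomorphic $(k-1)$-form $\alpha$ on $B$.
\end{proposition}

Indeed, $d\alpha$ vanishes on all strata of $M$, so that the integral over a boundary is zero by
Stokes' formula for semianalytic chains. Conversely, by \cite{BH} integration maps the
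hypercohomology of the holomorphic de Rham complex of $M$ onto $H^*(M;\CC)$. Since $B$ is Stein,
this hypercohomology is represented by restrictions of holomorphic forms on $B$.

\begin{proposition}\label{cycle}
If $\Eu_{Z,x}\,df\ne0$, then $\iota\ne0$.
\end{proposition}

\begin{proof}
Let $\ell$ be a generic linear function with $\ell(x)=0$. Put
$$M_{t,s}=Z\cap B\cap\{f+s\ell=t\}$$
for $(t,s)$ in a small bidisc $\Delta=\{|t|<\delta,\ |s|<\delta'\}$, $\delta'\ll\delta$. These
level sets are transversal to $\partial B$ in the stratified sense. The pairs $(z,s)$ such that $z$
is a stratified critical point of $f+s\ell$ on $Z\cap B$ form an analytic set which is finite over
the $s$-axis. Its image in $\Delta$ is a curve $C$ which meets $\{s=0\}$ only at the origin. By
Thom's first isotopy lemma, the pairs $(M_{t,s},M_{t,s}\cap V)$ form a locally trivial fibration
over the connected set $\Delta\setminus C$. So it is enough to find, for one point
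$(t,s)\notin C$, a cycle in $M_{t,s}\cap V$ which is non-zero in $H_{k-1}(M_{t,s};\CC)$.

By assumption, for small $s\ne0$ the function $f+s\ell$ has a non-degenerate critical point on
$V$. In suitable local coordinates on $V$ it is equal to $c+y_1^2+\ldots+y_k^2$. For $t=c+r^2$ with
small $r>0$, let $\gamma$ be the real sphere of radius $r$. The integral of
$y_1\,dy_2\wedge\ldots\wedge dy_k$ over $\gamma$ is the volume of the real ball of radius $r$.
Extend this form to a ball in $\CC^N$ around the critical point; for small $r$ this ball contains
$\gamma$. A Taylor polynomial of the extension of sufficiently high degree still has a non-zero
integral over $\gamma$. Now apply Proposition~\ref{BH}.
\end{proof}

\begin{proposition}\label{zero}
Let $\omega$ be as in Theorem~\ref{main}, let $x$ be an interior point of $D$, and let
$\omega=g\,df$ near $x$ with $g(x)\ne0$. Then $\iota=0$.
\end{proposition}

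\begin{proof}
We take $B$ inside $D$. Suppose that $\iota\ne0$ for $t=t_0$. By Proposition~\ref{BH} there are a
cycle $\gamma_{t_0}$ in $M_{t_0}\cap V$ and a holomorphic form $\alpha$ on $B$ with
$\int_{\gamma_{t_0}}\alpha\ne0$. The function $f|_V$ is a submersion along this cycle. So the cycle
is a member of a continuous family of cycles $\gamma_t$ in $M_t\cap V$, where $t$ is close to
$t_0$. We may suppose that the cycles are connected. Then each of them lies in a leaf of $\cF$.

Regard $P_{\gamma_t}$ as a functional on all holomorphic $(k-1)$-forms on $B$. It is not zero for
$t$ close to $t_0$, and
$$P_{\gamma_t}(f\beta)=t\,P_{\gamma_t}(\beta)$$
for every form $\beta$. Thus these functionals are eigenvectors of the transpose of the
multiplication by $f$, with pairwise different eigenvalues. Hence they are linearly independent.
Polynomial forms are dense in the holomorphic forms on the ball $B$, so the functionals remain
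independent on polynomial forms. This contradicts Proposition~\ref{finite}.
\end{proof}

\begin{Proof} {\it of Theorem~\ref{main}.}
We saw in Section~\ref{sect2} that $\dim V\ge2$. At a non-singular point of $\omega$, in particular
at a point of $\partial D$, the Euler obstruction is zero. At an interior point it is zero by
Propositions~\ref{cycle} and \ref{zero}.
\end{Proof}

The theorem does not hold with the radial index in place of the Euler obstruction.

\begin{example}
Let $C$ be an elliptic curve, $p\in C$, and let $\sigma$ be the canonical section of $\cO_C(p)$.
Take the $\PP^5$-bundle over $C$ whose fibre coordinates $x_0,\dots,x_4$ are sections of $\cO(1)$
and whose last coordinate $x_5$ is a section of $\cO(1)\otimes\cO_C(-p)$. Define a fourfold
$\overline X$ in it by the condition
$${\rm rank}\begin{pmatrix}x_0&x_1&x_3\\ x_1+\sigma x_5&x_2&x_4\end{pmatrix}\le1 .$$
The fibres over $C\setminus\{p\}$ are Segre varieties $\PP^1\times\PP^2$. The fibre over $p$ is
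the cone over a smooth cubic scroll; let $o$ be its vertex. The projection to $C$ is smooth outside
$o$. At $o$ the entries of the matrix are local coordinates. So $(\overline X,o)$ is the cone over
$\PP^1\times\PP^2$, and $\sigma$ is a generic linear function on it.

The dual variety of $\PP^1\times\PP^2$ has codimension two. Therefore, for a line bundle $A$ of
large degree on $C$, a general divisor $H$ of $\cO(1)\otimes A$ misses $o$ and is transversal to
all fibres. The very ample linear system of $H$ embeds $X=\overline X\setminus H$ into $\CC^N$, and
all fibres of $X\to C$ are transversal to a large sphere $\partial D$. The pull-back $\omega$ of a
non-zero holomorphic 1-form on $C$ satisfies the assumptions of Theorem~\ref{main}. Its only
singular point is $o$. One has $\chi(M_{\ell,o})=6-4=2$, whence
$$\Eu_{X,o}\,\omega=0,\qquad\ind_{X,o}\,\omega=-1=\chi(X\cap D).$$
\end{example}

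\section{Integrable 1-forms on complete intersections}

Let $n\ge3$ and let $\omega$ be {\em integrable}, i.e.\ $\omega\wedge d\omega=0$ on $X_{\rm reg}$.
Suppose that the zero set of $\omega$ on $X_{\rm reg}$ has codimension at least three. Then near a
point $x$ one has $\omega=g\,df$ with $g(x)\ne0$ in each of the following cases: $X$ is smooth at
$x$ \cite{Ma}; $(X,x)$ is a complete intersection whose singular locus has codimension at least
three \cite{CL}. For a transversal form the condition on the zero set holds in a neighbourhood of
$D$. So on such varieties Theorem~\ref{main} and Corollary~\ref{index} apply to all integrable
transversal 1-forms. For isolated singularities one can say more.

\begin{theorem}\label{icis}
Let $n\ge3$ and let $X$ be smooth or have only isolated complete intersection singularities. If an
integrable 1-form $\omega$ on $X$ is transversal to $\partial D$, then $X$ is smooth at all points
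of $X\cap D$ and $\omega$ has no zeroes on $X\cap D$.
\end{theorem}

\begin{proof}
We stratify $X$ by its singular points and the components of $X_{\rm reg}$. Let $x$ be an interior
point of $X\cap D$ and let $\omega=g\,df$ near $x$, with $f(x)=0$ and $g(x)\ne0$. The Milnor fibre
$M_t$ of $f$ lies in $X_{\rm reg}$, so that $\iota$ is the identity. Proposition~\ref{zero} gives
$H_{n-1}(M_t;\CC)=0$. Thus the isolated complete intersection singularity $X\cap\{f=0\}$ has Milnor
number zero. It is therefore smooth (see \cite{Lo}). This means that $X$ is smooth at $x$ and that
$df$ does not vanish on $T_xX$.
\end{proof}

\begin{corollary}\label{hyp}
Let $S\subset\CC^n$, $n\ge3$, be a connected smooth real hypersurface bounding a compact domain
$D$. A holomorphic foliation of codimension one which is defined near $S$ and is transversal to $S$
extends to a non-singular foliation on a neighbourhood of $D$. If such a foliation exists and
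$H^2(S;\QQ)=0$, then $\chi(D)=0$. In particular, $S$ cannot be a sphere.
\end{corollary}

\begin{proof}
Near $S$ the foliation is given by a holomorphic map to the projective space of covectors, i.e.\ by
meromorphic functions. These extend to $D$ by the Hartogs--Levi theorem (see \cite{MP}). Clearing
denominators and common factors locally, we get an integrable 1-form on a neighbourhood of $D$ with
values in a line bundle $\nu$. By Theorem~\ref{icis} it has no zeroes.

Hence $TD\cong T\cF\oplus\nu$, and by transversality there is an outward pointing section $w$ of
$T\cF$ over $S$. The number $\chi(D)$ is the value on $[D,S]$ of the product of the Euler class of
$T\cF$ relative to $w$ and the class $c_1(\nu)$. By the Mayer--Vietoris sequence, $H^j(D;\QQ)$
injects into $H^j(S;\QQ)$ for $0<j<2n-1$, and it is zero for larger $j$. If $H^2(S;\QQ)=0$, then
$c_1(\nu)$ is a torsion class and $\chi(D)=0$. If $S$ is a sphere, then $\chi(D)=1$.
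\end{proof}

\begin{remark}
The same argument applies to the Milnor fibre of an isolated complete intersection singularity of
dimension $n\ge3$ with Milnor number $\mu$. Its Euler characteristic is $1+(-1)^n\mu$. So it can
carry a foliation of codimension one transversal to the boundary only if $\mu=1$ and $n$ is odd.
The quadric from the Introduction shows that this does happen for $n=3$.
\end{remark}

\section{Vector fields transversal to the boundary of a domain}

Now let $X$ be normal of dimension $n\ge2$. Suppose that $G=X\cap{\rm int}\,D$ is connected and
that its boundary $\partial G=X\cap\partial D$ is a smooth strongly pseudoconvex hypersurface in
$X_{\rm reg}$. Let $v$ be a holomorphic vector field on $X$ which is transversal to the boundary,
i.e.\ the function $\partial\rho(v)$ has no zeroes on $\partial G$. A point $x$ is a {\em zero} of
$v$ if $v(\cO_{X,x})$ is contained in the maximal ideal $\mm$ of $\cO_{X,x}$. The singular points of
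$X$ in $G$ are isolated and are therefore fixed by the flow. So they are zeroes of $v$.

\begin{theorem}\label{field}
Suppose that $H^1(\partial G;\ZZ)=0$ or that $X$ is an open subset of $\CC^n$. Then $v$ has at most
one zero in $G$. If $x$ is a zero, then the convex hull of the eigenvalues of $v$ on $\mm/\mm^2$
does not contain $0$, and the germ $(X,x)$ is weighted homogeneous.
\end{theorem}

\begin{proof}
Let $\cH^s$ be the Hilbert space of holomorphic functions on $G$ with boundary values in the
Sobolev space of order $s$. We use the following results of \cite{BdM}. The operator
$v:\cH^1\to\cH^0$ is a Toeplitz operator of order one whose symbol is $\partial\rho(v)$ up to a
positive factor. Since the symbol is invertible, the operator is Fredholm, its kernel consists of
functions which are smooth up to the boundary, and its index depends only on the homotopy class of
the symbol. The index is zero if the symbol is homotopic to a constant, which is the case if
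$H^1(\partial G;\ZZ)=0$. For a domain in $\CC^n$, $n\ge2$, the index is zero for every scalar
symbol.

Let $h$ belong to the kernel. The function $|h|$ attains its maximum at a point $b\in\partial G$.
For a suitable $c\in\CC$ the real trajectory of $cv$ starting at $b$ enters $G$, and $h$ is constant
along it. By the maximum principle $h$ is constant. So the kernel and the cokernel of $v$ are
one-dimensional. Evaluation at a zero of $v$ vanishes on the image, and evaluations at different
points are linearly independent. Hence there is at most one zero.

Let $x$ be a zero and let $\cH^s_x\subset\cH^s$ be the subspace of functions vanishing at $x$. By
what we have shown, $v:\cH^1_x\to\cH^0_x$ is an isomorphism. Its inverse is a compact operator on
$\cH^0_x$. So every disc in $\CC$ contains only finitely many eigenvalues of $v$, counted with
algebraic multiplicities. The natural maps $\cH^0_x\to\mm/\mm^j$ are continuous, surjective, and
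commute with $v$. Comparing spectral projectors, we see that the number of eigenvalues of $v$ on
$\mm/\mm^j$ in a given disc is bounded independently of $j$.

Let $\lambda=(\lambda_1,\dots,\lambda_e)$ be the eigenvalues on $\mm/\mm^2$. The semisimple part of
$v$ is a derivation of the completion of $\cO_{X,x}$. It has eigenfunctions $y_1,\dots,y_e$ in the
maximal ideal with these eigenvalues. Since $X$ is normal, the completion is an integral domain.
Thus each monomial $y^a$ is a non-zero eigenfunction with the eigenvalue $\langle a,\lambda\rangle$.
Suppose that $0$ lies in the convex hull of the $\lambda_i$. Rounding large multiples of the
coefficients of a convex relation, we find infinitely many $a\in\ZZ^e_{\ge0}$ for which
$\langle a,\lambda\rangle$ lies in a fixed disc. The corresponding monomials have unbounded orders,
so infinitely many of them are linearly independent. This contradicts the bound above.

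Finally embed $(X,x)$ into $(\CC^e,0)$ and extend $v$. The linear part of the extension has the
eigenvalues $\lambda_i$. By the Poincar\'e--Dulac theorem (see \cite{Ar}) there are holomorphic
coordinates $u_1,\dots,u_e$ in which the semisimple part of $v$ is
$\sum\lambda_iu_i\,\partial/\partial u_i$. The ideal of $X$ is invariant under $v$ and hence under
its semisimple part. Since the $\lambda_i$ lie in an open half-plane, there is a $\QQ$-linear map
$\varphi:\sum\QQ\lambda_i\to\QQ$ with $\varphi(\lambda_i)>0$ for all $i$. The ideal of $X$ is
homogeneous with respect to the weights $\varphi(\lambda_i)$.
\end{proof}

\begin{thebibliography}{BMPS}

\bibitem[Ar]{Ar} V.~I.~Arnold: Geometrical Methods in the Theory of Ordinary Differential
Equations. Springer, 1983.

\bibitem[BH]{BH} T.~Bloom, M.~Herrera: De Rham cohomology of an analytic space. Invent. Math.
{\bf 7} (1969), 275--296.

\bibitem[BdM]{BdM} L.~Boutet de Monvel: On the index of Toeplitz operators of several complex
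variables. Invent. Math. {\bf 50} (1979), 249--272.

\bibitem[BMPS]{BMPS} J.-P.~Brasselet, D.~Massey, A.~J.~Parameswaran, J.~Seade: Euler obstruction
and defects of functions on singular varieties. J. London Math. Soc. {\bf 70} (2004), 59--76.

\bibitem[Bri]{Bri} E.~Brieskorn: Die Monodromie der isolierten Singularit\"aten von
Hyperfl\"achen. Manuscripta Math. {\bf 2} (1970), 103--161.

\bibitem[Bru]{Bru} M.~Brunella: Une remarque sur les champs de vecteurs holomorphes transverses au
bord d'un domaine convexe. C. R. Acad. Sci. Paris S\'er.~I (1994).

\bibitem[BS]{BS} M.~Brunella, P.~Sad: Holomorphic foliations in certain holomorphically convex
domains of $\CC^2$. Bull. Soc. Math. France {\bf 123} (1995), 535--546.

\bibitem[CL]{CL} D.~Cerveau, A.~Lins Neto: Frobenius theorem for foliations on singular varieties.
Bull. Braz. Math. Soc. {\bf 39} (2008), 447--469.

\bibitem[EG]{EG} W.~Ebeling, S.~M.~Gusein-Zade: Radial index and Euler obstruction of a 1-form on a
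singular variety. Geom. Dedicata {\bf 113} (2005), 231--241.

\bibitem[GM]{GM} X.~G\'omez-Mont: Transversal holomorphic structures. J. Differential Geom.
{\bf 15} (1980), 161--185.

\bibitem[I]{I} T.~Ito: A Poincar\'e--Bendixson type theorem for holomorphic vector fields. RIMS
K\^oky\^uroku {\bf 878} (1994), 1--9.

\bibitem[IS1]{IS1} T.~Ito, B.~Sc\'ardua: A Poincar\'e--Hopf type theorem for holomorphic one-forms.
Topology {\bf 44} (2005), 73--84.

\bibitem[IS2]{IS2} T.~Ito, B.~Sc\'ardua: On holomorphic foliations transverse to spheres. Mosc.
Math. J. {\bf 5} (2005), 379--397.

\bibitem[IS3]{IS3} T.~Ito, B.~Sc\'ardua: A non-existence theorem for Morse type holomorphic
foliations of codimension one transverse to spheres. arXiv:0811.1818.

\bibitem[KS]{KS} M.~Kashiwara, P.~Schapira: Sheaves on Manifolds. Springer, 1990.

\bibitem[Lo]{Lo} E.~Looijenga: Isolated Singular Points on Complete Intersections. Cambridge
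University Press, 1984.

\bibitem[Ma]{Ma} B.~Malgrange: Frobenius avec singularit\'es, I. Codimension un. Publ. Math. IHES
{\bf 46} (1976), 163--173.

\bibitem[MP]{MP} J.~Merker, E.~Porten: The Hartogs extension theorem on $(n-1)$-complete complex
spaces. J. Reine Angew. Math. {\bf 637} (2009), 23--39.

\bibitem[Sc]{Sc} B.~Sc\'ardua: A swift introduction to holomorphic foliations with singularities.
arXiv:1611.06363.

\bibitem[SS]{SS} P.~Schapira, J.-P.~Schneiders: Elliptic pairs I. Relative finiteness and duality.
Ast\'erisque {\bf 224} (1994), 5--60.

\bibitem[STV]{STV} J.~Seade, M.~Tib\u{a}r, A.~Verjovsky: Milnor numbers and Euler obstruction.
Bull. Braz. Math. Soc. {\bf 36} (2005), 275--283.

\end{thebibliography}

\end{document}
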